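\documentclass[prb,twocolumn,aps,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ew}{\widetilde{\mathbb{E}}}

\begin{document}

\title{Density matrix of chaotic spin systems from eigenstate thermalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the eigenbasis of a chaotic Hamiltonian, the density matrix of a product state is believed to be a smooth envelope multiplied by random numbers. For spin lattices, the distribution of these numbers has so far been fitted or postulated. We derive it from the eigenstate thermalization hypothesis. Our only assumption about chaos is a variance bound on the diagonal matrix elements of Pauli strings that cover less than half of the system. We prove that a single typical spin configuration, with an arbitrarily small random misalignment of the spins, then has Gaussian amplitudes in the eigenbasis. The diagonal elements obey the Porter-Thomas law. The off-diagonal elements obey a Bessel or Laplace law, and not a stable law. A second theorem covers any energy density and misalignment angles down to the optimal scale $N^{-1/2}$, where $N$ is the number of spins.
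\end{abstract}

\maketitle

\section{Introduction}

How an isolated many-body system relaxes is a central question of nonequilibrium physics~\cite{Polkovnikov}. An integrable system remembers its conserved charges and approaches a generalized Gibbs ensemble~\cite{Rigol}. A chaotic system is expected to thermalize. Since its eigenstates cannot be written down, its theory rests on statistical hypotheses.

The oldest of these come from random matrix theory. Eigenvector components are taken to be Gaussian, so that their squares follow the Porter-Thomas law~\cite{PT,Berry}. The eigenstate thermalization hypothesis (ETH)~\cite{Deutsch,Srednicki} concerns observables instead. Its diagonal part reads
\begin{equation}\label{eth}
O_{\alpha\alpha}=O(E_\alpha)+\text{a fluctuation of order }D^{-1/2},
\end{equation}
where $O(E)$ is smooth and $D$ is the density of states. ETH is expected to extend to operators on a finite fraction of the system, smaller than one half~\cite{GG,DLL}.

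Dynamics also depends on the initial density matrix. Following Wang~\cite{Wang}, Yang and Wang~\cite{YW} proposed for product states the form
\begin{equation}\label{ansatz}
\rho_{\alpha\beta}=D^{-1}\tilde\rho_{\alpha\alpha}\delta_{\alpha\beta}
+D^{-\eta}f(\omega,\bar E)R_{\alpha\beta},
\end{equation}
with $\omega=E_\alpha-E_\beta$ and $\bar E=(E_\alpha+E_\beta)/2$. They tested it on up to 16 spins. They found $\eta=1$ and a Gaussian envelope for $\tilde\rho_{\alpha\alpha}$, reported vanishing fluctuations of $\rho_{\alpha\alpha}$, and fitted the off-diagonal elements to a stable distribution.

Foini, Dymarsky and Pappalardi~\cite{FDP} later developed such an ansatz into an out-of-equilibrium ETH. They assumed Gaussian amplitudes and checked the resulting Porter-Thomas and Bessel laws numerically. Mark \emph{et al.}~\cite{Mark} related the Porter-Thomas law to a conjectured higher-order ETH, which prescribes higher moments of the eigenstates. On the rigorous side, the envelope follows from quantum central limit theorems~\cite{Hartmann,Cramer}, which say nothing about the distribution of individual elements. Gaussian eigenvectors are established for random matrices~\cite{BY}. For locally invariant random circuits, Heinrich \emph{et al.}~\cite{Heinrich} reduced the second moments of the output state to its collision probability, but their method stops at second moments.

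Here we show that the distribution in Eq.~\eqref{ansatz} needs no hypothesis of its own. It follows from Eq.~\eqref{eth}, used only as a bound on a variance and only for operators on less than half of the spins. We assume no independence or Gaussianity of the ETH fluctuations, and the Hamiltonian need not be random. We do not prove ETH itself.

Two known tools enter. One is Stein's method, in the characteristic-function form of Tikhomirov~\cite{Tikhomirov} and as applied to eigenfunctions by Meckes~\cite{Meckes}. That one variance can force a Gaussian limit is also the theme of the fourth moment theorem~\cite{NP}. The other tool is the quantum MacWilliams identity~\cite{SL,Rains}.

Section~\ref{sec:results} states the results. Section~\ref{sec:stein} reduces the Gaussian law to the thermalization of one observable. Sections~\ref{sec:diag} and~\ref{sec:off} treat the diagonal and off-diagonal elements in lattice models, and Sec.~\ref{sec:summary} is a summary.

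\section{Statements about density matrix}\label{sec:results}

\subsection{Density matrix of a natural state}

Consider $N$ spins $1/2$ with Hamiltonian $H$ and an orthonormal eigenbasis $\ket\alpha$. As in Ref.~\cite{YW}, we call a product state $\ket s=\bigotimes_j\ket{s_j}$ a natural state. We treat two classes. In the real class, $\nu=1$, the vectors $\ket\alpha$ and $\ket{s_j}$ are real. In the complex class, $\nu=2$, the $\ket{s_j}$ are complex and $H$ is arbitrary. Thus $s_j$ lies on a circle or on a three-sphere.

We draw $s$ from a continuously differentiable density $q$ on the product of these spheres, and write $\E$ for the expectation. The Fisher information per spin,
\begin{equation}
I=N^{-1}\,\E|\nabla\ln q|^2,
\end{equation}
is assumed finite. If the spins of any configuration are tilted independently, with a fixed smooth profile scaled to angular width $\epsilon$, then $I=O(\epsilon^{-2})$.

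We call $s$ \emph{typical} if the spins are independent and have a common, $N$-independent density with the following property. The Bloch vector $\mathbf n$ has the same law as $-\mathbf n$, and $\E\, n_an_b=p_a\delta_{ab}$. The main example is a random up-down configuration with a small symmetric tilt of each spin. We have $p_1+p_2+p_3=1$. All $p_a$ are positive, except that $p_2=0$ in the real class. Put
\begin{equation}
p_*=\max_a p_a,\qquad \theta_*=\frac{p_*}{1+p_*}<\frac12 .
\end{equation}
Isotropic spins have $\theta_*=1/4$ in the complex class and $\theta_*=1/3$ in the real class.

A shell is a set of $d$ eigenstates, with projector $\Pi$ and weight $w=\bra s\Pi\ket s$. An overline denotes the average over the shell with fixed probabilities $\pi_\alpha>0$. We take $\pi_\alpha=1/d$, except in Theorem~\ref{thm:general}, where they are arbitrary. The rescaled amplitudes are
\begin{equation}
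z_\alpha=\frac{\braket{\alpha|s}}{\sqrt{\pi_\alpha w}},\qquad \overline{|z|^2}=1 .
\end{equation}
We regard $z_\alpha$ as a vector in $\mathbb R^\nu$ and set $\chi(t)=\overline{e^{it\cdot z}}$. We say that \emph{the amplitudes are Gaussian} if $\chi(t)\to e^{-|t|^2/2\nu}$ in probability, for every $t$, as $N\to\infty$. This is a statement about the histogram obtained from one state $s$.

We call $H$ \emph{short-range} if it is traceless and is a sum of one term per site, of bounded norm and range, on a box in a lattice of fixed dimension. We also require $\sigma_\infty^2=2^{-N}\mathrm{Tr}H^2\ge cN$ for some $c>0$. For such $H$, an \emph{energy shell} consists of the levels with $|E_\alpha-E|\le\Delta/2$, where $\Delta=N^\phi$ and $0<\phi<1/2$. We put $D(E)=d/\Delta$. Finally, $G_s$ is the normal density with mean $\mu_s=\bra sH\ket s$ and variance $\sigma_s^2=\bra sH^2\ket s-\mu_s^2$.

\subsection{The diagonal elements}

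A Pauli string $P$ is a tensor product of the matrices $\sigma^0=1,\sigma^1,\sigma^2,\sigma^3$. Its weight $|P|$ is the number of nontrivial factors. Let $h$ be the binary entropy in bits. We use Eq.~\eqref{eth} in the following form.

\medskip\noindent\textbf{ETH$(\theta)$.} \emph{There are constants $C$ and $\kappa>h(\theta)$ such that every string with $1\le|P|\le\theta N$ satisfies}
\begin{equation}\label{ethP}
\overline{|P_{\alpha\alpha}-O_P(E_\alpha)|^2}\le2^{-\kappa N},
\end{equation}
\emph{for some function $O_P$ that is analytic and bounded by $C^{|P|}$ in the disc of radius $\sqrt N$ around $E$.}\medskip

Near the center of the spectrum, Eq.~\eqref{eth} predicts a variance $2^{-N+o(N)}$, so Eq.~\eqref{ethP} leaves exponential room. For isotropic complex spins, $\theta=0.26$ and $\kappa=0.83$ suffice below. The analyticity condition is also mild, since thermal averages vary on the energy scale $N$.

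\begin{theorem}\label{thm:main}
Let $H$ be short-range, let $s$ be typical, and take an energy shell with $E=O(\sqrt N)$. Suppose that ETH$(\theta)$ holds for one $\theta\in(\theta_*,1/2)$. Then
\begin{equation}\label{diag}
\rho_{\alpha\alpha}=[1+o(1)]\,\frac{G_s(E)}{D(E)}\,|z_\alpha|^2 ,
\end{equation}
and the amplitudes are Gaussian. The error $o(1)$ is independent of $\alpha$ and vanishes in probability. Moreover,
\begin{equation}\label{var}
\E\,\overline{(\rho_{\alpha\alpha}-\overline{\rho_{\alpha\alpha}})^2}\Big/\E\,(\overline{\rho_{\alpha\alpha}})^2\to 2/\nu .
\end{equation}
\end{theorem}

The range $E=O(\sqrt N)$ is where a typical state has its weight. The fluctuation of $\rho_{\alpha\alpha}$ is therefore as large as its mean. The quantity found to vanish in Ref.~\cite{YW} is the absolute fluctuation, which contains the factor $D^{-1}$.

The second theorem applies to any density $q$, and hence to states of any energy density. Let $\ket{s^{(j)}}$ be $\ket s$ with the spinor $s_j=(u,v)$ replaced by $(-v^*,u^*)$. These $N$ states are orthonormal. Let $Q$ be the projector onto their span, and define
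\begin{equation}
\gamma_\alpha=\frac{Q_{\alpha\alpha}}{N\pi_\alpha w},\qquad \Lambda=\|\Pi Q\Pi\|\le1 .
\end{equation}
Write $\Ew[\,\cdot\,]=\E[w\,\cdot\,]/\E w$ and
\begin{equation}
\delta=\Ew\,\overline{|\gamma-1|},\qquad
\Gamma=\frac{\E[\Lambda(w+\E w)]}{(\E w)^2}\le\frac2{\E w}.
\end{equation}

\begin{theorem}\label{thm:general}
For every $H$, every shell, all $\pi_\alpha$ and every $q$,
\begin{equation}\label{bound}
\Ew\left|\chi(t)-e^{-|t|^2/2\nu}\right|^2\le C_t\left(\delta+\frac\Gamma N+\sqrt{\frac{I\Gamma}N}\right),
\end{equation}
where $C_t$ depends only on $|t|$.

Suppose further that $H$ is short-range and that the spins are independent with $\E\sigma_s^2\ge cN$. Then $\Gamma=O(1)$ for an energy shell with $E=\E\mu_s+O(\sqrt N)$. In that case the amplitudes are Gaussian whenever $\delta\to0$ and $I=o(N)$.
\end{theorem}

The condition $\delta\to0$ is a weak ETH for the observable $Q$: its relative fluctuations must vanish, at any rate. At finite temperature the natural choice is $\pi_\alpha\propto1/D(E_\alpha)$. The condition $I=o(N)$ allows any tilt $\epsilon\gg N^{-1/2}$. The expected number of spins that the tilt flips may thus diverge arbitrarily slowly.

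\subsection{The off-diagonal elements}

\begin{corollary}\label{cor:off}
Let two energy shells, centered at $\bar E\pm\omega/2$, satisfy the assumptions of Theorem~\ref{thm:main}. The off-diagonal elements between them have the form~\eqref{ansatz} with $D=D(\bar E)$, $\eta=1$, $R_{\alpha\beta}=z_\alpha z_\beta^*$ and
\begin{equation}\label{f}
f=[1+o(1)]\,G_s(\bar E)\,e^{-\omega^2(\sigma_s^{-2}-\sigma_\infty^{-2})/8}.
\end{equation}
The histogram of $x=\mathrm{Re}\,R_{\alpha\beta}$ converges in probability to the law with density $K_0(|x|)/\pi$ for $\nu=1$, and $e^{-2|x|}$ for $\nu=2$. Neither law is stable.
\end{corollary}

\section{Gaussian amplitudes from one observable}\label{sec:stein}

We prove Eq.~\eqref{bound}. The idea is that rotations of different spins move $\ket s$ in orthogonal directions, so that a shell average responds weakly to almost all of them. Constants $C$ in this section depend only on an upper bound for $|t|$.

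Let $\lambda=(j,\zeta)$, with $\zeta=1$ in the real class and $\zeta\in\{1,i\}$ in the complex class. Let $\partial_\lambda$ generate the rotation $\ket s\mapsto\cos\tau\ket s+\zeta\sin\tau\ket{s^{(j)}}$. These $\nu N$ vector fields are orthonormal and preserve the uniform measure. Define
\[
z^\lambda_\alpha=\frac{\zeta\braket{\alpha|s^{(j)}}}{\sqrt{\pi_\alpha w}},\qquad
\ell_\lambda=\partial_\lambda\ln\sqrt w=\overline{z\cdot z^\lambda}.
\]
Then
\begin{gather}
\partial_\lambda z=z^\lambda-\ell_\lambda z,\qquad
\partial_\lambda z^\lambda=-z-\ell_\lambda z^\lambda,\label{der}\\
\sum_\lambda(t\cdot z_\alpha^\lambda)^2=N|t|^2\gamma_\alpha .\label{sq}
\end{gather}

For complex numbers $y_\alpha$, the vector $\ket Y=\sum_\alpha\sqrt{\pi_\alpha}\,y_\alpha^*\ket\alpha$ lies in the shell. Hence $\sum_j|\braket{Y|s^{(j)}}|^2\le\Lambda\overline{|y|^2}$. Taking real and imaginary parts gives, for any $y_\alpha\in\mathbb C^\nu$,
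\begin{equation}\label{bessel}
\sum_\lambda\left|\overline{y\cdot z^\lambda}\right|^2\le C\,\frac\Lambda w\,\overline{|y|^2}.
\end{equation}

Now introduce
\begin{align*}
\Psi(t)&=\overline{(i|t|^2/\nu-t\cdot z)e^{it\cdot z}}
=i\left(|t|^2\chi/\nu+t\cdot\nabla\chi\right),\\
J_\lambda&=\overline{(t\cdot z^\lambda)e^{it\cdot z}} .
\end{align*}
Since $\overline{|z|^2}=1$, we have $|\Psi|\le C|t|$. The function averaged in $\Psi$ has a gradient bounded by $C|t|(1+|z|)$. Equations~\eqref{der} and~\eqref{bessel} therefore give
\begin{equation}\label{slow}
\sum_\lambda\left(|t|^2\ell_\lambda^2+|J_\lambda|^2+|\partial_\lambda\Psi|^2\right)\le C|t|^2\frac\Lambda w .
\end{equation}
Equations~\eqref{der} and~\eqref{sq} give the exact identity
\begin{equation}\label{div}
\begin{split}
\Psi={}&\frac1{\nu N}\sum_\lambda\partial_\lambda J_\lambda
-\frac{i|t|^2}\nu\,\overline{(\gamma-1)e^{it\cdot z}}\\
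&+\frac1{\nu N}\sum_\lambda\ell_\lambda\,\overline{(t\cdot z^\lambda)(1+it\cdot z)e^{it\cdot z}} .
\end{split}
\end{equation}

Multiply by $\Psi^*$ and apply $\Ew$. The second term contributes at most $C|t|^2\delta$. By Eq.~\eqref{bessel}, the third contributes at most $C|t|^2\Gamma/N$. In the first we integrate by parts:
\[
\Ew[\Psi^*\partial_\lambda J_\lambda]
=-\Ew\left[J_\lambda\left(\partial_\lambda+2\ell_\lambda+\partial_\lambda\ln q\right)\Psi^*\right].
\]
Zeros of $w$ produce no boundary terms, because $w\Psi^*J_\lambda$ is $O(\sqrt w)$ and has a bounded derivative along the rotation. By Eq.~\eqref{slow} and the Cauchy-Schwarz inequality, the first term contributes at most
\[
C|t|^2\,\frac{\E\left[\Lambda+|\nabla\ln q|\sqrt{w\Lambda}\right]}{N\,\E w}
\le C|t|^2\left(\frac\Gamma N+\sqrt{\frac{I\Gamma}N}\right).
\]
Thus $\Ew|\Psi(t)|^2$ is at most $C|t|^2$ times the bracket in Eq.~\eqref{bound}.

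Finally, integrating the derivative of $e^{y^2|t|^2/2\nu}\chi(yt)$ over $0\le y\le1$ yields
\[
\left|\chi(t)-e^{-|t|^2/2\nu}\right|\le\int_0^1|\Psi(yt)|\,\frac{dy}y .
\]
Minkowski's inequality completes the proof of Eq.~\eqref{bound}.

\section{Diagonal elements in short-range models}\label{sec:diag}

\subsection{The envelope}\label{sec:env}

We use the following Berry-Esseen bound, which is Theorem~1 of Ref.~\cite{Cramer}. Let $H$ be short-range, and consider a pure or mixed product state with energy variance at least $cN$. Then the cumulative distribution of the energy differs from the normal one with the same mean and variance by at most $K/\sqrt N$. The constant $K$ depends only on $c$, the lattice, and the range and strength of the interaction.

Assume the setting of the second part of Theorem~\ref{thm:general}. Rotating one spin by an angle $\tau$ changes $\mu_s$ and $\sigma_s^2$ by $O(\tau)$. By the bounded-differences inequality~\cite{McDiarmid}, $\mu_s$ has variance $O(N)$, and $\sigma_s^2\ge cN/2$ outside an event of exponentially small probability. Outside that event,
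\begin{equation}\label{env}
w=\Delta\,G_s(E)+o(\Delta/\sqrt N).
\end{equation}
It follows that $\E w$ is of order $\Delta/\sqrt N$, and that $V=w/\E w$ has a bounded second moment. Also, $V$ is bounded away from zero in probability. Convergence under $\Ew$ therefore implies convergence in probability under $\E$.

To bound $\Lambda$, take $\sum_j|y_j|^2=1$ and write
\[
\sum_jy_j\ket{s^{(j)}}=\oint_{|\zeta|=1}\frac{d\zeta}{2\pi i\zeta^2}\bigotimes_j\left(\ket{s_j}+\zeta y_j\ket{s_j^\perp}\right),
\]
where $s_j^\perp$ is the flipped spinor. The product vectors have squared norm at most $e$. After normalization, their energy variance is $\sigma_s^2+O(\sqrt N)$. The Berry-Esseen bound applies to each of them and gives $\Lambda=O(\Delta/\sqrt N)$ outside the exceptional event. Hence $\Gamma=O(1)$, which completes the proof of Theorem~\ref{thm:general}.

From now on $s$ is typical. For $x=(x_0,x_1,x_2,x_3)$ write $x^P=\prod_ax_a^{N_a}$, where $N_a$ counts the factors $\sigma^a$ in $P$. Let $\mathbf p=(1,p_1,p_2,p_3)$. The functions $P(s)=\bra sP\ket s$ are orthogonal, with $\E P(s)^2=\mathbf p^P$. In particular $\E\mu_s=0$ and $\E\sigma_s^2\ge(1-p_*)\sigma_\infty^2$. So Eq.~\eqref{env} applies and proves Eq.~\eqref{diag}. We also have
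\[
r:=2^N/d=1/\E w=O(\sqrt N/\Delta).
\]

Let $m_P$ and $v_P$ be the mean and variance of $P_{\alpha\alpha}$ over the shell. Then
\begin{equation}\label{pauli}
\begin{split}
X_\alpha&:=2^N\rho_{\alpha\alpha}=\sum_PP_{\alpha\alpha}P(s),\\
V&=\overline X=\sum_Pm_PP(s).
\end{split}
\end{equation}
Flipping spin $j$ reverses the sign of $P(s)$ exactly when $P$ acts on $j$. With $\vartheta=|P|/N$, this gives $V\gamma_\alpha=\sum_P(1-2\vartheta)P_{\alpha\alpha}P(s)$. Since $\delta=\E\,\overline{|V\gamma-V|}$, we obtain
\begin{equation}\label{delta}
\delta^2\le\sum_P\mathbf p^P\left[(1-2\vartheta)^2v_P+4\vartheta^2m_P^2\right].
\end{equation}
It remains to show that the right-hand side vanishes. We first treat the strings covered by ETH$(\theta)$, and then all others.

\subsection{Short strings}

Let $\tilde{\mathbf p}=\mathbf p$ in the complex class. In the real class, obtain $\tilde{\mathbf p}$ by replacing $p_2=0$ with $N^{-1/2}$.

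\begin{lemma}\label{lem:short}
Under the assumptions of Theorem~\ref{thm:main},
\begin{equation}\label{short}
\mathcal E:=\sum_{|P|\le\theta N}\tilde{\mathbf p}^Pv_P\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The difficulty is that $v_P$ includes the drift of $O_P$ across the shell, which is not exponentially small. Split $v_P=v_P^\parallel+v_P^\perp$. Here $v_P^\parallel$ is the squared norm of the projection of $P_{\alpha\alpha}-m_P$ onto the polynomials in $E_\alpha$ of degree less than $M$. For strings of weight $k$ we choose
\[
M=\left\lceil\frac{2\max(k,k_0)}{1/2-\phi}\right\rceil,\qquad k_0=\frac{\ln N}{\ln(1/p_*)} .
\]

Approximate $O_P$ by its Taylor polynomial. Cauchy's estimate and Eq.~\eqref{ethP} give
\[
v_P^\perp\le2\cdot2^{-\kappa N}+8C^{2k}N^{-4k}.
\]
The factors $\tilde{\mathbf p}^P$ sum to at most $(2N)^k$ at weight $k$, and to at most $2^{h(\theta)N}e^{\sqrt N}$ over all weights up to $\theta N$. So the contribution of $v_P^\perp$ to $\mathcal E$ vanishes.

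For any real function $F$ on the shell, completeness of the Pauli strings gives
\begin{equation}\label{complete}
\sum_P\left(\overline{FP_{\alpha\alpha}}\right)^2=r\,\overline{F^2}.
\end{equation}
Hence $\sum_Pv_P^\parallel\le Mr$ at fixed $M$. The weights $k>k_0$ thus contribute $O(r\sum_{k>k_0}kp_*^k)=o(1)$.

For $k\le k_0$, the degree $M=O(\ln N)$ is common to all strings. In the real class, those containing $\sigma^2$ contribute at most $Mr/\sqrt N=o(1)$. By Eq.~\eqref{pauli}, the remaining contribution is at most
\begin{equation}\label{proj}
\E\sup_F\left(\overline{F(X-V)}\right)^2,
\end{equation}
where $F$ runs over the polynomials of degree less than $M$ with $\overline{F^2}=1$.

Let $[F]$ be the mean of $F$ over the energy interval of the shell, and $\|F\|$ its supremum norm there. A polynomial of degree less than $2M$ has total variation $O(M\|F\|)$ on this interval. Integrate by parts and use the Berry-Esseen bound, for $s$ and for the maximally mixed state. With $\varepsilon=M/\Delta+\Delta/\sqrt N$, this gives
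\[
\overline{FX}=V[F]+O(\varepsilon\|F\|),\qquad \overline F=[F]+O(\varepsilon\|F\|).
\]
Expansion in Legendre polynomials shows that $\|F\|^2\le M^2[F^2]$ for degree less than $M$. Since $M^2\varepsilon\to0$, the second estimate applied to $F^2$ implies $\|F\|\le2M$ in Eq.~\eqref{proj}. The supremum in Eq.~\eqref{proj} is therefore $O(M^2\varepsilon^2)$ outside the exceptional event of Sec.~\ref{sec:env}. On that exponentially unlikely event it is $O(M^2r^2)$. Both contributions vanish.
\end{proof}

\subsection{Long strings}

ETH$(\theta)$ says nothing directly about weights above $\theta N$, where the whole fluctuation of $\rho_{\alpha\alpha}$ turns out to lie. These strings are controlled by the purity of the eigenstates. The next lemma does not use locality.

\begin{lemma}\label{lem:long}
Suppose that $r=o(N)$, that $\E V^2\to S<\infty$, and that Eq.~\eqref{short} holds for one $\theta>\theta_*$. Then the measure that gives mass $\mathbf p^Pv_P$ to the point $|P|/N$ converges to a single atom of mass $2S/\nu$ at $1/2$.
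\end{lemma}

\begin{proof}
\emph{Step 1: the MacWilliams identity.} Define $A(x)=\sum_P(m_P^2+v_P)x^P$. This is the shell average of the expectation of
\[
\bigotimes_j\Big(\sum_ax_a\,\sigma_j^a\otimes\sigma_j^a\Big)
\]
in $\ket\alpha\otimes\ket\alpha$. Multiplying this operator by the swap of the two copies does not change the expectation. On each site it reverses the singlet eigenvalue $\mathbf k\cdot x$, where $\mathbf k=(1,-1,-1,-1)$, and preserves the triplet eigenvalues. Therefore
\begin{equation}\label{mw}
A(x)=A(\mathcal Rx),\qquad \mathcal Rx=x-\tfrac12(\mathbf k\cdot x)\mathbf k .
\end{equation}
In the real class $A$ is also even in $x_2$, because strings with odd $N_2$ have zero expectation.

Consider vectors $x=\mathbf p+O(L/N)$ with $x_a\ge0$ and $x_0=x_1+x_2+x_3=1$. Here $L$ is fixed or diverges sufficiently slowly. Let $\tau_x$ give mass $(m_P^2+v_P)x^P$ to the point $u$ with $u_a=N_a/(Nx_a)$. We set $u_2=0$ if $x_2=0$. Note that
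\[
\vartheta=1-u_0=x_1u_1+x_2u_2+x_3u_3 .
\]
Since $\mathcal Rx=x$, differentiating Eq.~\eqref{mw} along $\mathbf k$ gives
\begin{equation}\label{first}
\int(u_0-u_1-u_2-u_3)\,d\tau_x=0 .
\end{equation}
When $x_2=0$, this uses the evenness of $A$.

\emph{Step 2: the total mass is bounded.} Equation~\eqref{complete} gives $\sum_Pm_P^2=r$. For $a\ge1$, the derivatives $\partial x^P/\partial x_a$ are bounded uniformly in $P$, because $p_*<1$. So the part of $\tau_x$ coming from $m_P^2$ has mass $\E V^2+O(Lr/N)$, and its moments $\int u_a$ are $O(r/N)$ for $a\ge1$. This part converges to an atom of mass $S$ at $\mathbf e=(1,0,0,0)$. The part coming from $v_P$ has mass at most $e^{O(L)}\mathcal E\to0$ on the set $\vartheta\le\theta$.

By Eq.~\eqref{first}, $\int\vartheta\,d\tau_x\le[p_*+o(1)]\int(1-\vartheta)\,d\tau_x$. The normalized mean of $\vartheta$ is thus at most $\theta_*+o(1)$. By Markov's inequality, the set $\vartheta\le\theta$ carries a fraction of the mass that is bounded below. Hence $A(x)$ is bounded. Equation~\eqref{first} then shows that the measures $\tau_x$ are tight.

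\emph{Step 3: reflection.} Suppose that $Nx_2\to\infty$, and let $\tau$ be a subsequential limit of $\tau_x$. The coordinates $u_0,u_1,u_3$ are bounded. So for fixed $y$ with $y_2<0$,
\[
A\Big(x+\frac yN\Big)=\int\prod_a\Big(1+\frac{y_a}{Nx_a}\Big)^{N_a}d\tau_x\to\int e^{y\cdot u}d\tau .
\]
By Eq.~\eqref{mw}, the Laplace transforms of $\tau$ and of its reflection by $\mathcal R$ agree near $y=(0,0,-1,0)$. Hence $\tau$ is invariant under $\mathcal R$.

On the half-space $\mathbf k\cdot u\ge0$ we have $\vartheta\le p_*(1-\vartheta)$, that is, $\vartheta\le\theta_*<\theta$. By Step~2, the only mass there is the atom at $\mathbf e$. It follows that $\tau$ consists of two atoms of mass $S$, at $\mathbf e$ and at $\mathcal R\mathbf e=(\frac12,\frac12,\frac12,\frac12)$. In particular,
\begin{equation}\label{two}
A(x)\to2S .
\end{equation}
Taking $x=\mathbf p$ proves the lemma in the complex class.

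\emph{Step 4: the real class.} Now let $\tau$ be a subsequential limit of $\tau_{\mathbf p}$. Fix a real number $b$ and take $x=\mathbf p+(L/N)(0,b-1,1,-b)$. Reversing the sign of $x_2$ and then applying $\mathcal R$ maps $x$ to $\mathbf p+(L/N)(-1,b,0,1-b)$. Both operations preserve $A$. For fixed $L$, therefore,
\[
A(x)\to\int e^{L[bu_1+(1-b)u_3-u_0]}\,d\tau .
\]
Equation~\eqref{two} holds for every sufficiently slowly diverging $L$. By a diagonal argument, this integral tends to $2S$ as $L\to\infty$. The square bracket is therefore nonpositive almost everywhere, and it vanishes on a set of mass $2S$.

This holds for every rational $b$, which forces $u_1=u_3=\vartheta$ almost everywhere. The bracket then equals $2\vartheta-1$, so $\tau$ has an atom of mass $2S$ at $\vartheta=1/2$. Equation~\eqref{first} becomes $\int(1-3\vartheta)\,d\tau=0$, and the atoms at $0$ and $1/2$ cancel in this integral. Any further mass lies at $\vartheta\ge\theta>\theta_*\ge1/3$ and would make the integral negative. So there is none.
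\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. Since $1\le\E V^2=O(1)$, we may pass to subsequences on which $\E V^2$ converges. The two lemmas show that the first term of Eq.~\eqref{delta} vanishes. The second is $O(r/N)$ by Step~2. Thus $\delta\to0$, and Theorem~\ref{thm:general} gives Gaussian amplitudes. The ratio in Eq.~\eqref{var} equals $\sum_P\mathbf p^Pv_P/\E V^2$, which tends to $2/\nu$ by Lemma~\ref{lem:long}. \hfill$\square$

\subsection{The role of the assumptions}

Two examples show that the thresholds in Eq.~\eqref{bound} and Lemma~\ref{lem:long} are real. They are eigenbases of Hamiltonians that need not be short-range. In both, the shell is the whole spectrum, so that $w=1$ and $\Gamma\le2$.

First, take the graph-state basis~\cite{Hein} of a uniformly random graph. A given string $P\ne1$ belongs to the stabilizer group, up to sign, with probability at most $2^{1-N}$. In that case $v_P=1$, and otherwise $v_P=0$. Equation~\eqref{delta}, which also holds for $N$-dependent tilts, gives $\delta^2\le2/N$ on average over graphs. So tilted up-down configurations have Gaussian amplitudes for $\epsilon\gg N^{-1/2}$. But every graph state has amplitudes $\pm2^{-N/2}$ in the up-down basis. For $\epsilon\ll N^{-1/2}$ the tilt changes $\ket s$ by $o(1)$ in norm, and then $\overline{(|z|-1)^2}\to0$. Variance bounds alone therefore cannot give the Gaussian law without a tilt, and the scale $N^{-1/2}$ is optimal.

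Second, take the product of two such bases, on $N/2$ spins each. The same estimate gives Eq.~\eqref{short} for every $\theta<1/4$. Yet $z$ is distributed as a product of two independent Gaussians. The threshold $\theta_*=1/4$ for isotropic complex spins is thus optimal in Lemma~\ref{lem:long}.

One conclusion survives without ETH: for short-range $H$ and typical $s$, the relative fluctuation of $\rho_{\alpha\alpha}$ never vanishes in the shells of Theorem~\ref{thm:main}. Indeed, $V\gamma_\alpha$ is the mean of $X_\alpha$ over the states $s^{(j)}$, each of which has the same law as $s$ up to a phase. Hence
\[
\delta\le\Ew\,\overline{\left||z|^2-1\right|}+O(\sqrt{r/N}).
\]
If the first term vanished along a subsequence, Theorem~\ref{thm:general} would make the amplitudes Gaussian. This contradicts $|z|^2\to1$. The argument covers both Hamiltonians of Ref.~\cite{YW}, the two-dimensional transverse-field Ising model and the disordered XXZ chain.

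For the Ising model, ETH$(\theta)$ is the only unproved assumption in Theorem~\ref{thm:main}. Its few-body version has numerical support~\cite{Mondaini}. In the XXZ chain the conserved magnetization violates ETH$(\theta)$ as stated. There one should apply Eq.~\eqref{bound} to a shell within one magnetization sector.

\section{Off-diagonal elements in short-range models}\label{sec:off}

We prove Corollary~\ref{cor:off}, using primes for the second shell. Because $\ket s$ is pure,
\[
\rho_{\alpha\beta}=\sqrt{\frac{ww'}{dd'}}\;z_\alpha z_\beta^* .
\]
Equation~\eqref{env} gives $w$ and $w'$. Its analogue for the maximally mixed state shows that $2^{-N}D(E)$ is asymptotic to the centered normal density of variance $\sigma_\infty^2$. Multiplying these Gaussians yields $\eta=1$ and Eq.~\eqref{f}. This step needs no ETH. On the scale $\omega=O(\sqrt N)$ the frequency dependence is Gaussian, as anticipated in Ref.~\cite{FDP}.

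The histogram of the pairs $(z_\alpha,z_\beta)$ is exactly the product of the histograms of the two shells. Pairs with $\alpha=\beta$ form a vanishing fraction. By Theorem~\ref{thm:main}, the histogram of $R_{\alpha\beta}$ tends to the law of $\xi\xi'^*$, where $\xi$ and $\xi'$ are independent standard real or complex Gaussians.

Averaging first over $\xi$, the real part has the characteristic function
\[
\E\,e^{-t^2|\xi'|^2/2\nu}=\left(1+t^2/\nu^2\right)^{-\nu/2}.
\]
The corresponding densities are $K_0(|x|)/\pi$ for $\nu=1$ and $e^{-2|x|}$ for $\nu=2$. The first diverges at the origin and the second has a cusp there. Every nondegenerate stable law has a smooth density, so neither is stable. \hfill$\square$

\section{Summary}\label{sec:summary}

For short-range spin models and typical natural states, the density-matrix ansatz and the distribution of its random numbers follow from the diagonal ETH on less than half of the system. The diagonal elements obey the Porter-Thomas law, with relative variance $2$ in the real class and $1$ in the complex class. The off-diagonal elements have $\eta=1$ and obey a Bessel or Laplace law. At other energy densities, Gaussian amplitudes follow from a weak ETH for the projector onto single spin flips.

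These laws are conditional on ETH and require a small random tilt of the spins. Proving ETH$(\theta)$ for a specific lattice model remains open. So does the case of exactly aligned spins, which needs more than variance bounds.

\begin{thebibliography}{99}
\bibitem{Polkovnikov} A. Polkovnikov, K. Sengupta, A. Silva, and M. Vengalattore, Rev. Mod. Phys. \textbf{83}, 863 (2011).
\bibitem{Rigol} M. Rigol, V. Dunjko, V. Yurovsky, and M. Olshanii, Phys. Rev. Lett. \textbf{98}, 050405 (2007).
\bibitem{PT} C. E. Porter and R. G. Thomas, Phys. Rev. \textbf{104}, 483 (1956).
\bibitem{Berry} M. V. Berry, J. Phys. A \textbf{10}, 2083 (1977).
\bibitem{Deutsch} J. M. Deutsch, Phys. Rev. A \textbf{43}, 2046 (1991).
\bibitem{Srednicki} M. Srednicki, J. Phys. A \textbf{32}, 1163 (1999).
\bibitem{GG} J. R. Garrison and T. Grover, Phys. Rev. X \textbf{8}, 021026 (2018).
\bibitem{DLL} A. Dymarsky, N. Lashkari, and H. Liu, Phys. Rev. E \textbf{97}, 012140 (2018).
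\bibitem{Wang} P. Wang, J. Stat. Mech. (2017) 093105.
\bibitem{YW} X. Yang and P. Wang, \emph{Density matrix of chaotic quantum systems}, arXiv:1808.06881.
\bibitem{FDP} L. Foini, A. Dymarsky, and S. Pappalardi, \emph{Out-of-equilibrium eigenstate thermalization hypothesis}, arXiv:2406.04684.
\bibitem{Mark} D. K. Mark \emph{et al.}, \emph{A maximum entropy principle in deep thermalization and in Hilbert-space ergodicity}, arXiv:2403.11970.
\bibitem{Hartmann} M. Hartmann, G. Mahler, and O. Hess, Lett. Math. Phys. \textbf{68}, 103 (2004).
\bibitem{Cramer} M. Cramer, F. G. S. L. Brand\~ao, M. Gu\c{t}\u{a}, \'A. M. Alhambra, and M. Scandi, \emph{A Berry-Esseen bound for quantum lattice systems}, arXiv:2605.03829.
\bibitem{BY} P. Bourgade and H.-T. Yau, Commun. Math. Phys. \textbf{350}, 231 (2017).
\bibitem{Heinrich} M. Heinrich, J. Haferkamp, I. Roth, and J. Helsen, \emph{Anticoncentration is (almost) all you need}, arXiv:2510.23719.
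\bibitem{Tikhomirov} A. N. Tikhomirov, Theory Probab. Appl. \textbf{25}, 790 (1981).
\bibitem{Meckes} E. Meckes, Trans. Amer. Math. Soc. \textbf{361}, 5377 (2009).
\bibitem{NP} D. Nualart and G. Peccati, Ann. Probab. \textbf{33}, 177 (2005).
\bibitem{SL} P. Shor and R. Laflamme, Phys. Rev. Lett. \textbf{78}, 1600 (1997).
\bibitem{Rains} E. M. Rains, IEEE Trans. Inf. Theory \textbf{44}, 1388 (1998).
\bibitem{McDiarmid} C. McDiarmid, in \emph{Surveys in Combinatorics} (Cambridge University Press, 1989), p. 148.
\bibitem{Hein} M. Hein, J. Eisert, and H. J. Briegel, Phys. Rev. A \textbf{69}, 062311 (2004).
\bibitem{Mondaini} R. Mondaini, K. R. Fratus, M. Srednicki, and M. Rigol, Phys. Rev. E \textbf{93}, 032104 (2016).
\end{thebibliography}

\end{document}
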